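\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Boundedness of solutions of SPDEs without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the $L_\infty$-estimate of Dareiotis and Gerencs\'er for parabolic SPDEs with measurable coefficients and gradient noise, for all moments and the full range of exponents. Moser's iteration is replaced by one application of It\^o's formula, to a truncation of $\int\tan^p|u|\,dx$ with $p$ fixed.
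\end{abstract}

\maketitle

\section{Introduction}

Let $Q\subset\R^d$ be a bounded Lipschitz domain. This note concerns the stochastic partial differential equation (SPDE)
\begin{equation}\label{SPDE}
du_t=(L_tu_t+\partial_if^i_t+f^0_t)\,dt+(M^k_tu_t+g^k_t)\,dw^k_t,\qquad u_0=\psi,
\end{equation}
on $[0,T]\times Q$, with zero boundary values, where
$$
L_tu=\partial_j(a^{ij}_t\partial_iu)+b^i_t\partial_iu+c_tu,\qquad
M^k_tu=\sigma^{ik}_t\partial_iu+\mu^k_tu .
$$
Repeated indices are summed, $i,j$ from $1$ to $d$ and $k$ from $1$ to $\infty$. The coefficients are bounded and satisfy the stochastic parabolicity condition, but they have no regularity. For deterministic equations, the boundedness of weak solutions is part of the theory of De Giorgi \cite{DeG}, Nash \cite{Nash} and Moser \cite{Mos}; see also \cite{LSU}.

For SPDEs with gradient noise, moments of the supremum were estimated by Denis, Matoussi and Stoica \cite{DMS} under a smallness condition on $\sigma$. Dareiotis and Gerencs\'er \cite{DG15} removed that condition, and it is their theorem that we reprove. Both papers use Moser's iteration, as does the extension to degenerate quasilinear equations in \cite{DGess}. Stochastic forms of De Giorgi's iteration appear in \cite{HWW} for noise without derivatives of $u$, in \cite{DG17} for local estimates, and in \cite{Qiu} for degenerate equations with smooth coefficients and with data whose norms are bounded in $\omega$. If $\sigma$ is smooth, a stochastic flow reduces the equation to a random PDE; see \cite{ASV}, which also reviews the subject. For measurable $\sigma$, all the proofs we know of pass through an infinite sequence of exponents or of levels.

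Here we use one exponent and one level. The function $\tan^p|s|$ becomes infinite at $|s|=\pi/2$, so a bound on its integral along the solution is already a bound on the supremum. For large $p$, this integral satisfies a closed scalar differential inequality, which is handled by optional stopping. Besides the iteration, this removes the other technical steps of \cite{DG15}: the It\^o formula and moment bounds in $L_p$, the tracking of constants as $p\to\infty$, the Burkholder--Davis--Gundy and Lenglart inequalities, the separate estimate that starts the iteration, and the approximation by bounded data.

Several ingredients have precedents. Confining a solution by means of a singular convex functional is familiar from the thin-film equation \cite{BF}. The closest stochastic work of this kind that we know is that of Bertacco, Orrieri and Scarpa \cite{BOS}, on separation from the barriers of a singular Allen--Cahn potential. In those problems the barrier is built into the equation, whereas ours is artificial and is crossed with small probability. The quadratic continuation of a convex function is used as in \cite{DMS,DG15}. One-sided bounds on local martingales are exploited in \cite{DG17}. Our final passage from tails to moments is the computation behind Lenglart's inequality \cite{Len}.

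The notation follows \cite{DG15}. The processes $w^k$ are independent Wiener processes on a filtered probability space $(\Omega,\mathscr F,(\mathscr F_t),P)$ satisfying the usual conditions, and $\mathscr P$ is the predictable $\sigma$-algebra. We write $|\cdot|_q$ for the norm of $L_q(Q)$ and $(\cdot,\cdot)$ for the scalar product of $L_2(Q)$. The norm of $L_r([0,T];L_q(Q))$ is $\|\cdot\|_{r,q}$, and $\|\cdot\|_r=\|\cdot\|_{r,r}$. The space $H^1_0(Q)$ is the closure of $C_c^\infty(Q)$ in $H^1(Q)$, and $|Q|$ is the volume of $Q$. The letter $N$ stands for constants that need not be the same at each occurrence.

Section \ref{sec:main} states the theorem. Section \ref{sec:prelim} contains two standard tools and the elementary properties of the barrier, and Section \ref{sec:proof} contains the proof.

\section{Formulation and Main Result}\label{sec:main}

The hypotheses are those of \cite{DG15}.

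\begin{assumption}\label{as:data}
i) The real-valued functions $a^{ij},b^i,c$ and the $l_2$-valued functions $\sigma^i=(\sigma^{ik})_k$, $\mu=(\mu^k)_k$ are $\mathscr P\times\mathscr B(Q)$-measurable. For a constant $K$,
$$
|a^{ij}|,\ |b^i|,\ |c|\le K,\qquad \sum_{i}|\sigma^i|_{l_2}^2+|\mu|_{l_2}^2\le K .
$$

ii) The real-valued functions $f^0,\dots,f^d$ and the $l_2$-valued function $g=(g^k)_k$ are $\mathscr P\times\mathscr B(Q)$-measurable, $\psi$ is an $\mathscr F_0$-measurable random element of $L_2(Q)$, and
$$
\E\Big(|\psi|_2^2+\sum_{l=0}^d\|f^l\|_2^2+\||g|_{l_2}\|_2^2\Big)<\infty .
$$
\end{assumption}

\begin{assumption}[Parabolicity]\label{as:par}
For some $\lambda>0$, at every point $(\omega,t,x)$,
$$
\Big(a^{ij}-\frac12\sigma^{ik}\sigma^{jk}\Big)\xi_i\xi_j\ge\lambda|\xi|^2,\qquad \xi\in\R^d .
$$
\end{assumption}

\begin{definition}\label{def:sol}
A continuous adapted $L_2(Q)$-valued process $u$ is an $L_2$-solution of \eqref{SPDE} if $u\in L_2(\Omega\times[0,T];H^1_0(Q))$ and, for each $\varphi\in C_c^\infty(Q)$, almost surely for all $t\le T$,
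\begin{equation}\label{weak}
(u_t,\varphi)=(\psi,\varphi)+\int_0^t\big[(F^0_s,\varphi)-(F^j_s,\partial_j\varphi)\big]\,ds+\int_0^t(G^k_s,\varphi)\,dw^k_s ,
\end{equation}
where
$$
F^0=b^i\partial_iu+cu+f^0,\qquad F^j=a^{ij}\partial_iu+f^j,\qquad G^k=M^ku+g^k .
$$
\end{definition}

Under the two assumptions there is exactly one $L_2$-solution \cite{KR}. Set
$$
\Gamma_d=\Big\{(r,q)\in(1,\infty]^2:\ \frac1r+\frac d{2q}<1\Big\}.
$$

\begin{theorem}[{\cite[Theorem 2.1]{DG15}}]\label{thm:main}
Under Assumptions \ref{as:data} and \ref{as:par}, for all $(r,q)\in\Gamma_d$ and $\eta>0$, the $L_2$-solution of \eqref{SPDE} satisfies
\begin{equation}\label{main}
\E\|u\|_\infty^\eta\le N\,\E\Big(|\psi|_\infty^\eta+\|f^0\|_{r,q}^\eta+\sum_{i=1}^d\|f^i\|_{2r,2q}^\eta+\||g|_{l_2}\|_{2r,2q}^\eta\Big),
\end{equation}
with $N=N(\eta,r,q,d,K,\lambda,|Q|,T)$.
\end{theorem}

The idea of the proof is as follows. Differentiating $\Phi(s)=\tan^p|s|$ twice costs only a factor $\Phi^{\pm2/p}$. Hence, in It\^o's formula for $\int_Q\Phi(u)\,dx$, the error terms are almost quadratic in $v=\Phi(u)^{1/2}$, while parabolicity supplies $-\lambda|\nabla v|_2^2$. Since the inequality defining $\Gamma_d$ is strict, this gradient term controls the errors when $p$ is large. One obtains a bound on the probability that $|u|$ crosses the barrier, and linearity converts it into \eqref{main}.

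\section{Preliminaries}\label{sec:prelim}

It\^o's formula is needed only for functions with bounded second derivative. This case is well known (see, for example, \cite{Kry}), and we include a proof to keep the note self-contained.

\begin{lemma}\label{lem:ito}
Let $\phi\in C^2(\R)$, with $\phi(0)=\phi'(0)=0$ and $\phi''$ bounded, and let $u$ be the $L_2$-solution of \eqref{SPDE}. Then almost surely, for all $t\le T$,
$$
\int_Q\phi(u_t)\,dx=\int_Q\phi(\psi)\,dx+\int_0^t\int_QI_s\,dx\,ds+m_t ,
$$
where $m_t=\int_0^t(G^k_s,\phi'(u_s))\,dw^k_s$ is a continuous local martingale and
$$
I=\phi'(u)F^0-\phi''(u)F^j\partial_ju+\tfrac12\phi''(u)|G|_{l_2}^2 .
$$
\end{lemma}

\begin{proof}
Let $\Pi_n$ be the orthogonal projection of $L_2(Q)$ onto the span of the first $n$ Dirichlet eigenfunctions of the Laplacian. Both in $L_2(Q)$ and in $H^1_0(Q)$, the $\Pi_n$ are contractions converging strongly to the identity. By density, \eqref{weak} holds for $\varphi\in H^1_0(Q)$, so $u^n=\Pi_nu$ is a finite-dimensional It\^o process. With $\zeta^n=\Pi_n\phi'(u^n)$, the classical It\^o formula gives
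\begin{align*}
d\int_Q\phi(u^n)\,dx={}&\Big[(F^0,\zeta^n)-(F^j,\partial_j\zeta^n)+\frac12\int_Q\phi''(u^n)\sum_k|\Pi_nG^k|^2dx\Big]dt\\
&+(G^k,\zeta^n)\,dw^k .
\end{align*}
For almost every $(\omega,t)$ we have $u^n\to u$ in $H^1_0(Q)$, so $\phi''(u^n)\to\phi''(u)$ boundedly and in measure. By the chain rule $\phi'(u^n)\to\phi'(u)$ in $H^1_0(Q)$, and hence $\zeta^n\to\phi'(u)$ in $H^1_0(Q)$. Also $\sum_k|\Pi_nG^k|^2\to|G|_{l_2}^2$ in $L_1(Q)$. Thus the square bracket tends to $\int_QI\,dx$, and the stochastic integrand tends to that of $m$ in $l_2$.

Up to constants independent of $n$, the bracket and the squared $l_2$-norm of the stochastic integrand are bounded, respectively, by
$$
|u|_{H^1}^2+\sum_{l=0}^d|F^l|_2^2+\big||G|_{l_2}\big|_2^2
\qquad\text{and}\qquad
\big||G|_{l_2}\big|_2^2\,\sup_{t\le T}|u_t|_2^2 .
$$
Both are almost surely integrable in time. By dominated convergence we may pass to the limit in probability for each $t$. Both sides of the resulting identity are continuous in $t$, so it holds for all $t$ simultaneously.
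\end{proof}

Next we recall two inequalities for $v\in H^1_0(Q)$. The Gagliardo--Nirenberg inequality \cite{Nir} states that
$$
|v|_\nu\le N(d,\nu)\,|\nabla v|_2^{\theta_0}|v|_2^{1-\theta_0}
\qquad\text{if }2<\nu<\infty,\quad \theta_0:=\frac d2-\frac d\nu<1 .
$$
The Poincar\'e inequality \cite[(7.44)]{GT} states that $|v|_2\le N(d)|Q|^{1/d}|\nabla v|_2$. It allows us to increase the exponent $\theta_0$, so that, with $N=N(d,\nu,\theta,|Q|)$,
\begin{equation}\label{GN}
|v|_\nu\le N|\nabla v|_2^{\theta}|v|_2^{1-\theta}
\qquad\text{if }2<\nu<\infty,\quad \frac d2-\frac d\nu<\theta<1 .
\end{equation}

\begin{lemma}\label{lem:interp}
Let $(r,q)\in\Gamma_d$ with $r,q<\infty$. There is $\delta_0=\delta_0(d,r,q)\in(0,1/r)$ such that for $|\alpha|\le\delta_0$, $\varepsilon>0$, $h\in L_q(Q)$ and $v\in H^1_0(Q)$,
$$
\int_Q|h|\,|v|^{2+2\alpha}dx\le\varepsilon|\nabla v|_2^2+N|h|_q^r\,|v|_2^{2+2r\alpha},
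$$
where $N=N(\varepsilon,\alpha,r,q,d,|Q|)$.
\end{lemma}

\begin{proof}
Let $r'=r/(r-1)$ and $q'=q/(q-1)$, and put
$$
\nu=(2+2\alpha)q',\qquad \theta=\frac1{(1+\alpha)r'} .
$$
For $\alpha=0$ the conditions in \eqref{GN} read $1<q'<\infty$ and $d/(2q)<1-1/r<1$, and so they hold. Being strict, they persist for small $|\alpha|$. By H\"older's inequality and \eqref{GN},
$$
\int_Q|h|\,|v|^{2+2\alpha}dx\le|h|_q|v|_\nu^{2+2\alpha}\le N|\nabla v|_2^{2/r'}\,|h|_q\,|v|_2^{2/r+2\alpha}.
$$
Now apply Young's inequality with exponents $r'$ and $r$.
\end{proof}

Finally we define the barrier. Fix $p\ge4$ and let $\Phi(s)=\tan^p|s|$ for $|s|<\pi/2$. For integers $n\ge2$ put $s_n=\arctan n\in(1,\pi/2)$, and define $\phi_n\in C^2(\R)$ by
$$
\phi_n(0)=\phi_n'(0)=0,\qquad \phi_n''(s)=\Phi''(|s|\wedge s_n).
$$
Thus $\phi_n$ equals $\Phi$ on $[-s_n,s_n]$ and is continued quadratically outside. In particular, Lemma \ref{lem:ito} applies to it.

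\begin{lemma}\label{lem:barrier}
With $\delta=2/p$ and a constant $N$ depending only on $p$, each $\phi=\phi_n$ satisfies
\begin{enumerate}[i)]
\item $\phi(s)\le(2|s|)^p$ for $|s|\le1$, and $\phi(s)\ge n^p$ for $|s|\ge2$;
\item $|\phi'|\le|s|\phi''$ and $|\phi'|^2\le2\phi\phi''$;
\item $|\phi'|+\phi''\le N(\phi^{1-\delta}+\phi^{1+\delta})$ and $s^2\phi''\le N(\phi+\phi^{1+\delta})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\phi$ is even, let $s\ge0$. Put $y=s\wedge s_n$ and $z=\tan y$. Then
\begin{equation}\label{second}
\phi''(s)=p(p-1)z^{p-2}+2p^2z^p+p(p+1)z^{p+2}\le N(z^{p-2}+z^{p+2}).
\end{equation}
In particular $\phi''$, $\phi'$ and $\phi$ are nonnegative and nondecreasing on $[0,\infty)$. Claim i) follows because $\tan s\le2s$ on $[0,1]$ and $\phi(s_n)=n^p$. Claim ii) follows from the monotonicity of $\phi''$ and the identities $\phi'(s)=\int_0^s\phi''$ and $\phi'(s)^2=2\int_0^s\phi'\phi''$.

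For iii), note that $z^p=\phi(y)\le\phi(s)$, so \eqref{second} gives the bound on $\phi''$. The bound on $\phi'$ follows, since $\phi'\le\phi+\phi''$ by ii), and $\phi\le\phi^{1-\delta}+\phi^{1+\delta}$. Next, $y\le z\wedge2$ and \eqref{second} give
$$
y^2\phi''(s)\le N(z^p+z^{p+2})\le N\big(\phi(s)+\phi(s)^{1+\delta}\big).
$$
As $\phi''$ is constant on $[y,s]$, Taylor's formula at $y$ gives $(s-y)^2\phi''(s)\le2\phi(s)$. It remains to use $s^2\le2y^2+2(s-y)^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
We may take $r,q<\infty$. Indeed, an infinite exponent can be lowered to a finite one without leaving $\Gamma_d$, and by H\"older's inequality the new estimate implies the old one. Put
$$
A=|\psi|_\infty+\|f^0\|_{r,q}+\sum_{i=1}^d\|f^i\|_{2r,2q}+\||g|_{l_2}\|_{2r,2q}.
$$
It suffices to prove $\E\|u\|_\infty^\eta\le N\E A^\eta$, and we may assume that $A<\infty$ almost surely.

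Fix $p>4(1\vee\eta)$ so large that $\delta=2/p\le\delta_0$, with $\delta_0$ from Lemma \ref{lem:interp}, and set $\kappa=r\delta\in(0,1)$. From now on, constants depend only on $\eta,r,q,d,K,\lambda,|Q|,T$; in particular they do not depend on $n$. Define
$$
h=|f^0|+\sum_{i=1}^d|f^i|^2+|g|_{l_2}^2,\qquad H_t=\Big(\int_0^t|h_s|_q^r\,ds\Big)^{1/2}.
$$
The process $H$ is adapted, continuous and nondecreasing. If $A\le1$, then $\|h\|_{r,q}\le A$. Therefore
\begin{equation}\label{HA}
H_T^{1/\kappa}=\|h\|_{r,q}^{p/4}\le A^{p/4}\qquad\text{on }\{A\le1\}.
\end{equation}

\emph{Step 1. A scalar inequality.} Fix $n\ge2$, write $\phi=\phi_n$, and let
$$
v_t=\phi(u_t)^{1/2},\qquad Y_t=Y^n_t=\int_Q\phi(u_t)\,dx=|v_t|_2^2 .
$$
The function $\phi^{1/2}$ is $C^1$ and vanishes at $0$. By Lemma \ref{lem:barrier} ii), the square of its derivative is at most $\phi''/2$, which is bounded. Hence, for almost every $(\omega,t)$, we have $v\in H^1_0(Q)$ and $|\nabla v|^2\le\frac12\phi''(u)|\nabla u|^2$.

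By Lemma \ref{lem:ito}, $dY_t=\big(\int_QI_t\,dx\big)dt+dm_t$. To the terms of $I$ that are quadratic in $\nabla u$ we apply Assumption \ref{as:par}, and in the terms containing $b^i$ or $c$ we use $|\phi'(u)|\le|u|\phi''(u)$. This gives the first line below. The second follows from Young's inequality and the third from Lemma \ref{lem:barrier} iii):
\begin{align*}
I&\le\phi''(u)\big[-\lambda|\nabla u|^2+N|\nabla u|(|u|+h^{1/2})+N(u^2+h)\big]+h|\phi'(u)|\\
&\le-\tfrac\lambda2\phi''(u)|\nabla u|^2+Nu^2\phi''(u)+Nh\big(|\phi'(u)|+\phi''(u)\big)\\
&\le-\lambda|\nabla v|^2+N(v^2+v^{2+2\delta})+Nh(v^{2-2\delta}+v^{2+2\delta}).
\end{align*}
We integrate over $Q$ and apply Lemma \ref{lem:interp} to the last three terms, with $\alpha=\pm\delta$ and with weight $1$ or $h$. For small $\varepsilon$ the gradient terms are absorbed, and we obtain
\begin{equation}\label{drift}
\int_QI\,dx\le N(Y+Y^{1+\kappa})+N|h|_q^r\,(Y^{1-\kappa}+Y^{1+\kappa}).
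\end{equation}

\emph{Step 2. Stopping.} Let
$$
\tau=T\wedge\inf\{t\in[0,T]:\ Y_t\vee H_t\ge1\}.
$$
Before $\tau$ we have $Y<1$, so the terms with $Y^{1+\kappa}$ in \eqref{drift} may be dropped after doubling $N$. Moreover $|h_t|_q^r\,dt=2H_t\,dH_t$, and $Y^{1-\kappa}H\le Y+H^{1/\kappa}$ by Young's inequality. Hence, for a constant $N_0$,
$$
dY_t\le N_0Y_t\,(dt+dH_t)+N_0H_t^{1/\kappa}\,dH_t+dm_t\qquad\text{on }[0,\tau].
$$
Put $\rho_t=e^{-N_0(t+H_t)}$ and $\tilde m_t=\int_0^{t\wedge\tau}\rho_s\,dm_s$. Since $\rho\le1$ and $H_\tau\le1$, the product rule gives
\begin{equation}\label{stopped}
0\le\rho_{t\wedge\tau}Y_{t\wedge\tau}\le Y_0+N_0H_\tau^{1/\kappa}+\tilde m_t,\qquad t\le T .
\end{equation}
On the event $B=\{|\psi|_\infty\le1\}\in\mathscr F_0$, Lemma \ref{lem:barrier} i) shows that $Y_0\le2^p|Q|(1\wedge A)^p$. Together with \eqref{HA} and $H_\tau\le1$, this gives
$$
Y_0+N_0H_\tau^{1/\kappa}\le N(1\wedge A)^{p/4}\qquad\text{on }B .
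$$
By \eqref{stopped}, the local martingale $\mathbf 1_B\tilde m$ is therefore bounded below by a constant, so $\E\mathbf 1_B\tilde m_T\le0$ by Fatou's lemma. As $\rho_\tau\ge e^{-N_0(T+1)}$, taking expectations over $B$ in \eqref{stopped} with $t=T$ yields
$$
\E\mathbf 1_BY_\tau\le N\,\E(1\wedge A)^{p/4}.
$$
If $A<1$, then $B$ occurs and $H_T<1$ by \eqref{HA}. If in addition $\max_{t\le T}Y_t\ge1$, then $Y_\tau\ge1$. Consequently,
\begin{equation}\label{tailY}
P\Big(\max_{t\le T}Y^n_t\ge1\Big)\le P(A\ge1)+\E\mathbf 1_BY_\tau\le N\,\E(1\wedge A)^{p/4}.
\end{equation}

\emph{Step 3. Conclusion.} If $\|u\|_\infty>2$, then for some $t$ the set $\{x\in Q:|u_t(x)|>2\}$ has positive measure. By Lemma \ref{lem:barrier} i), $Y^n_t$ is at least $n^p$ times this measure, so $Y^n_t\ge1$ for all large $n$. Fatou's lemma and \eqref{tailY} now give
$$
P(\|u\|_\infty>2)\le N\,\E(1\wedge A)^{p/4}.
$$
For $R>0$, the process $u/R$ solves \eqref{SPDE} with the same coefficients and with $\psi,f^l,g$ divided by $R$. Hence
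$$
P(\|u\|_\infty>2R)\le N\,\E\big(1\wedge(A/R)\big)^{p/4}.
$$
Since $p/4>\eta$, integration against $\eta R^{\eta-1}dR$ yields
$$
2^{-\eta}\,\E\|u\|_\infty^\eta\le N\,\E\int_0^\infty\eta R^{\eta-1}\big(1\wedge(A/R)\big)^{p/4}dR=\frac{Np}{p-4\eta}\,\E A^\eta ,
$$
which proves \eqref{main}.
\end{proof}

\end{document}
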